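\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\e}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\Rs}{{\R_{\mathrm{slow}}}}
\newcommand{\Rf}{{\R_{\mathrm{fast}}}}
\newcommand{\Gs}{\Gamma_{\mathrm s}}
\newcommand{\Gf}{\Gamma_{\mathrm f}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Per}{\mathcal P}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\av}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Large deviations of nonlinear reaction networks\\ in the joint large-volume and fast-reaction limit}
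\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stochastic mass-action network in volume $n$, some of whose reactions are accelerated by a factor $1/\e$. We prove a large-deviation principle for the concentrations and the slow fluxes as $n\to\infty$ and $\e\to0$ simultaneously. No balance condition is imposed and the slow reactions are arbitrary. The fast dynamics may have several positive equilibria and limit cycles, and these may bifurcate in an arbitrarily degenerate way.

If $n\e\to\theta\in(0,\infty]$, the rate functional has three terms: an averaged cost for the slow fluxes, a cost for jumps between fast orbits, and $1/\theta$ times the time integral of the positive Lyapunov exponents of the occupied orbit. We also show that the $\Gamma$-limit of the flux rate functional consists of the first two terms only. Hence, in the presence of a linearly unstable fast orbit, the $\Gamma$-limit describes the particle system if $n\e\to\infty$ and fails to do so if $n\e$ stays bounded. For $\theta=0$ we prove the upper bound in general and the lower bound along linearly stable orbits.
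\end{abstract}

\section{Introduction}

This paper determines the large deviations of a reaction network whose volume and whose fast rates tend to infinity together. The model is as follows.

There are $d$ species and a finite set of reactions $\R=\Rs\cup\Rf$. Reaction $r$ turns the complex $\alpha_r\in\mathbb N_0^d$ into $\alpha_r+\gamma_r\in\mathbb N_0^d$. With $\kappa_r>0$, its macroscopic and microscopic rates are
\[
 k_r(c):=\kappa_r\prod_{i=1}^d c_i^{\alpha_{r,i}},\qquad
 k^n_r(c):=\kappa_r\prod_{i=1}^d\ \prod_{0\le l<\alpha_{r,i}}\Big(c_i-\frac ln\Big).
\]
Put $\e_r:=1$ for slow and $\e_r:=\e$ for fast reactions. In volume $n$, reaction $r$ fires with intensity $nk_r^n(X^n)/\e_r$. If $nW^n_r(t)$ counts its firings up to time $t\in[0,T]$, the concentration vector is
\[
 X^n(t)=X^n(0)+\sum_{r\in\R}\gamma_rW^n_r(t).
\]

\subsection{The flux rate functional and the iterated limit}

For fixed $\e$, the large deviations as $n\to\infty$ are governed, under suitable conditions \cite{ADE18,PR19}, by
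\begin{equation}\label{eq:J}
 \J^\e(c,j):=\sum_{r\in\R}\int_0^T s\big(j_r\mid k_r(c)/\e_r\big)\,dt,\qquad\text{where }\dot c=\sum_{r\in\R}\gamma_rj_r .
\end{equation}
Here $s(a\mid b):=a\log(a/b)-a+b$ for $a,b\ge0$, with $s(0\mid b)=b$ and $s(a\mid0)=\infty$ for $a>0$. Peletier and Renger \cite{PR20} found the $\Gamma$-limit of $\J^\e$ for linear networks without detailed balance. Nonlinear networks are treated in \cite{MPS21,GS24}, under the assumption that the fast reactions are in detailed balance and have only one equilibrium for each value of their conserved quantities.

Two questions remain. First, nonlinear fast reactions without detailed balance can be multistable or oscillate, and one would like to know the limit in that case. Secondly, a $\Gamma$-limit of $\J^\e$ describes the iterated limit in which $n\to\infty$ comes first, whereas a given system has one value of $n$ and one of $\e$. When is the $\Gamma$-limit the rate functional of the particle system, and what replaces it otherwise?

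\subsection{Network decomposition: fast classes and closed orbits}

Let $\Gs$ and $\Gf$ be the matrices whose columns are the slow and the fast vectors $\gamma_r$. Let $S$ be the range of $\Gf$, and $Q$ a linear surjection on $\RR^d$ with kernel $S$. We call $q=Qc$ the \emph{slow variable}. The flow $\phi_\sigma$ of the fast vector field
\[
 b(c):=\sum_{r\in\Rf}\gamma_rk_r(c)
\]
preserves each \emph{fast class} $\Lambda_q:=\{c\in\RR^d_+:Qc=q\}$. We write $\Lambda_K:=\bigcup_{q\in K}\Lambda_q$.

A point $x$ is \emph{periodic} if $\phi_\tau(x)=x$ for some $\tau>0$; this includes equilibria. Its orbit $o(x)$ is a \emph{closed orbit}, which we identify with the probability measure $\frac1\tau\int_0^\tau\delta_{\phi_\sigma(x)}\,d\sigma$. The sum of its positive Lyapunov exponents is
\[
 \lambda(o(x)):=\frac1\tau\sum_{m}\log^+|m|,
\]
where $m$ runs through the eigenvalues of $D\phi_\tau(x)$, with multiplicity.

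Throughout the paper we fix an open set $\Omega\subset Q\RR^d_+$ and assume the following.
\begin{itemize}
\item[(A1)] The fast reactions conserve mass: some vector with positive entries is orthogonal to $S$.
\item[(A2)] For $q\in\Omega$, the class $\Lambda_q$ contains finitely many closed orbits, all in $(0,\infty)^d$. There is a continuous function $L_q$ on $\Lambda_q$ that is constant on each of them and strictly decreasing along every other orbit.
\item[(A3)] Over each compact subset of $\Omega$, the minimal periods of the closed orbits are bounded.
\end{itemize}
We assume neither uniqueness, stability nor hyperbolicity of the closed orbits, and no regularity of $L_q$ in $q$. Nothing is assumed about the slow reactions.

For instance, (A2) and (A3) hold whenever $\dim S=1$ and there are no boundary equilibria over $\Omega$, however the equilibria bifurcate. They also allow Hopf bifurcations and folds of cycles. They exclude homoclinic loops and chaotic fast dynamics.

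\subsection{The limit functionals}

Fix $x_0\in(0,\infty)^d$ with $Qx_0\in\Omega$. Since the concentrations may oscillate rapidly, we record them as Young measures. Let $\Theta$ be the space of triples $z=(\nu,w,y)$, where $\nu=\nu_t(dc)\,dt$ with probability measures $\nu_t$ on $\RR^d_+$, the path $w:[0,T]\to\RR^\Rs$ is c\`adl\`ag, and $y\in\RR_+^d$. The three factors carry the narrow, Skorokhod and Euclidean topologies. The random variable of interest is
\[
 Z^n:=\big(\delta_{X^n(t)}\,dt,\ (W^n_r)_{r\in\Rs},\ X^n(T)\big).
\]
For $z\in\Theta$ put $q(t):=Q(x_0+\Gs w(t))$. For compact $K\subset\Omega$, let $\Theta_K$ be the set where $q$ takes values in $K$. The union $\Theta_\Omega$ of these sets is open. By (A1), $X^n$ is bounded when $Z^n\in\Theta_K$, so a possible explosion of the process plays no role.

A \emph{fast path} is a pair $(u,f)$ on a finite interval, with $u\ge0$, $f\ge0$ and $u'=\Gf f$. The \emph{quasipotential} is
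\[
 V(x,x'):=\inf\Big\{\sum_{r\in\Rf}\int s\big(f_r\mid k_r(u)\big)\,d\sigma:\ (u,f)\text{ is a fast path from $x$ to $x'$}\Big\}.
\]
Motion along a closed orbit is free, so either argument of $V$ may be a closed orbit.

We call $z\in\Theta_\Omega$ \emph{admissible} if $w(t)=\int_0^tj$ with $j\ge0$, and if $\nu$ has a version such that each $\nu_t$ is a closed orbit in $\Lambda_{q(t)}$ and all one-sided limits $\nu_{t\pm}$ exist. With $\nu_{0-}:=x_0$ and $\nu_{T+}:=y$, we define for $\theta\in[0,\infty]$
\begin{equation}\label{eq:I}
 \I_\theta(z):=\sum_{r\in\Rs}\int_0^Ts\big(j_r\mid\av{k_r}{\nu_t}\big)\,dt
 +\sum_{t\in[0,T]}V(\nu_{t-},\nu_{t+})
 +\frac1\theta\int_0^T\lambda(\nu_t)\,dt .
\end{equation}
If $z$ is not admissible we set $\I_\theta(z):=\infty$. For $\theta=0$ the last term is zero if the integral vanishes, and infinite otherwise.

\subsection{Main result: the joint large-deviation principle}

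An orbit is called hyperbolic or linearly stable if it is so within its fast class.

\begin{theorem}\label{th:LDP}
Assume \textup{(A1)--(A3)}. Let $X^n(0)=x_0+O(1/n)$ be deterministic, and let $\e=\e(n)\to0$ satisfy
\[
 n\e\to\theta\in[0,\infty]\qquad\text{and}\qquad n^{-1}\log\e\to0 .
\]
\begin{itemize}
\item[\textup{(i)}] For every compact $K\subset\Omega$ and every closed $F\subset\Theta_K$,
\[
 \limsup_{n\to\infty}\frac1n\log\PP(Z^n\in F)\le-\inf_F\I_\theta .
\]
\item[\textup{(ii)}] If $\theta>0$, then for every open $G\subset\Theta_\Omega$,
\[
 \liminf_{n\to\infty}\frac1n\log\PP(Z^n\in G)\ge-\inf_G\I_\theta .
\]
\item[\textup{(iii)}] If $\theta=0$, the bound \textup{(ii)} holds with the infimum restricted to paths whose orbits $\nu_{t+}$ \textup($t<T$\textup) and $\nu_{t-}$ \textup($t>0$\textup) are linearly stable. This is no restriction if all closed orbits over $\Omega$ are hyperbolic.
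\end{itemize}
\end{theorem}

The last term of \eqref{eq:I} can be understood as follows. Fluctuations of size $n^{-1/2}$ push the system off an unstable orbit at rate $\lambda/\e$. Remaining there for a time $t$ has probability about $e^{-\lambda t/\e}$, which is visible at speed $n$ unless $n\e\to\infty$.

\subsection{Main result: $\Gamma$-convergence and the order of limits}

We regard $\J^\e$ as a functional on $\Theta_\Omega$. Its value at $z$ is the infimum of \eqref{eq:J} over all $(c,j)$ with $c(0)=x_0$ and $z=(\delta_{c(t)}dt,(\int_0^\cdot j_r)_{r\in\Rs},c(T))$.

\begin{theorem}\label{th:Gamma}
Under \textup{(A1)--(A3)}, the functionals $\J^\e$ are equicoercive on each $\Theta_K$ and $\Gamma$-converge on $\Theta_\Omega$ to $\I_\infty$.
\end{theorem}

\begin{corollary}\label{cor:order}
In the setting of Theorem~\ref{th:LDP}, the $\Gamma$-limit of $\J^\e$ is the rate functional of $Z^n$ if $\theta=\infty$. It is not the rate functional if $\theta<\infty$ and the class of $x_0$ contains a closed orbit with $\lambda>0$.
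\end{corollary}

Section~\ref{sec:example} gives a network with three species in which the dependence on $\theta$ is seen in the yield of a single slow reaction.

The results have three limitations. They concern paths whose slow variable stays in $\Omega$, so boundary equilibria, and with them the damped fluxes of \cite{PR20}, are not covered. The fluctuations of the fast fluxes are not recorded. Finally, for $\theta=0$ we do not prove a lower bound along non-hyperbolic orbits; there we expect the answer to depend on nonlinear terms and on finer scalings of $\e$.

\subsection{Related literature}

The closest works on fast-reaction limits of functionals are \cite{PR20}, Mielke, Peletier and Stephan \cite{MPS21}, and Gao and Stephan \cite{GS24}. Unlike the present paper they allow vanishing concentrations. They start from the macroscopic functional, and in each of them the fast equilibrium is unique. Joint large-deviation principles for two-scale Markov processes are proved, for example, by Popovic \cite{Pop19} and by Kraaij and Schlottke \cite{KS20}. In those works the fast component has fluctuations of order one and is ergodic. Here its noise vanishes, so it is metastable and keeps a memory.

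Grafke and Vanden-Eijnden \cite{GV17} observed, for diffusions, that paths of bounded Freidlin--Wentzell action either follow a bifurcating slow manifold or leave it at a constant value of the slow variable. Theorem~\ref{th:Gamma} is a rigorous form of this picture. Limits with one-sided limits and jump costs also occur for singularly perturbed gradient flows with isolated critical points \cite{AR17}.

The sum of positive exponents is known from problems without a slow variable. Kifer \cite{Kif80} obtained it as the limiting escape rate of a diffusion from hyperbolic points and cycles, and it appears in the $\Gamma$-expansion of \cite{DM17}. Arapostathis, Biswas and Borkar \cite{ABB18} found three regimes, analogous to $\theta=\infty$, $0<\theta<\infty$ and $\theta=0$, in an ergodic control problem for diffusions with hyperbolic equilibria. The use of a Riccati equation to compute the cost of instability is taken from that work. Theorem~\ref{th:LDP} is a pathwise statement for a fully coupled system. A slow path may then cross a bifurcation set infinitely often, or stay on it, so hyperbolicity is not available.

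We also use the relative entropy method \cite{DE97}, the decomposition of a long path into passages between recurrent sets \cite{FW12}, and a selection argument of the type of \cite{Fra91}.

\subsection{Overview}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:compact} proves a compactness result that applies to macroscopic paths and to sample paths alike. Theorem~\ref{th:Gamma} is proved in Section~\ref{sec:Gamma} and Theorem~\ref{th:LDP} in Section~\ref{sec:LDP}. Section~\ref{sec:impl} draws consequences. The appendix contains two geometric lemmas that replace a classification of the bifurcations.

\section{Preliminaries}\label{sec:prelim}

From now on $K$ denotes a compact subset of $\Omega$, enlarged when necessary. By (A1) the set $\Lambda_K$ is compact.

\subsection{Basic properties}

The function $s$ is convex, lower semicontinuous and homogeneous of degree one. Hence $\int s(j\mid k)\,dt$ is weakly lower semicontinuous on $L^1\times L^1$. We have
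\begin{equation}\label{eq:dual}
 s(a\mid b)\ge a\xi-b(e^\xi-1)\quad(\xi\in\RR),\qquad\text{in particular}\qquad a\le s(a\mid b)+2b .
\end{equation}
Put $h(j):=1+|j|\log(1+|j|)$. If $k$ is bounded, a bound on $\int s(j\mid k)\,dt$ gives a bound on $\int h(j)\,dt$, and hence uniform integrability of $j$.

\subsection{Closed orbits and the quasipotential}

Let $\Per_K$ be the set of periodic points in $\Lambda_K$. By (A3) there is a $\tau_0$ such that each of them has a period in $[\tau_0,2\tau_0]$. It follows that $\Per_K$ is compact, that all $k_r$ are bounded below on it, and that $x\mapsto o(x)$ and $x\mapsto\lambda(o(x))$ are continuous on it.

Write $x\sim x'$ if $x=x'$ or if both points lie on one closed orbit. This relation is closed for the same reason. Therefore $\Lambda_K/{\sim}$ is compact and metrisable, and we fix a metric $\mathsf d$ on it. On closed orbits, $\mathsf d$ induces the narrow topology.

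By (A2) and LaSalle's principle, every trajectory in $\Lambda_q$ approaches the closed orbits. Averaging $b$ over one of them gives a vanishing combination of the fast $\gamma_r$ with positive coefficients. Consequently
\begin{equation}\label{eq:span}
 \text{every $v\in S$ equals $\Gf f$ for some $f$ with $1\le f_r\le C(1+|v|)$.}
\end{equation}

\begin{lemma}\label{lem:V}
Let $q\in\Omega$. On $\Lambda_q$ the function $V$ is finite, satisfies the triangle inequality, and $V(x,x')\to0$ uniformly as $|x-x'|\to0$. For positive $x,x'$ the infimum can be restricted to positive paths whose fluxes are bounded above and away from zero.
\end{lemma}

\begin{proof}
The triangle inequality follows by concatenation. Fix a positive $x_*\in\Lambda_q$ and let $\delta=|x-x'|\le1$. Move along segments from $x$ to $x+\delta(x_*-x)$ and then to $x'$, each in time $\delta$, with the fluxes \eqref{eq:span}. At time $\sigma\le\delta$ from either end all concentrations are at least $\sigma/C$. The cost is therefore at most $C\int_0^\delta(1+|\log\sigma|)\,d\sigma$.

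For the last claim, replace $(u,f)$ by $((1-\delta)u+\delta x_*,(1-\delta)f)$. Each rate decreases at most by a factor $1-O(\delta)$, so the cost converges as $\delta\to0$. Next truncate the fluxes to $[1/R,R]$. As $R\to\infty$ the resulting paths converge uniformly and their costs converge by dominated convergence. Finally restore the end points by short segments as above.
\end{proof}

\subsection{Changes of measure}

We may stop the process outside a bounded set, so that its intensities are bounded. We use Girsanov's theorem for point processes \cite{Jac75,Leo12} in the following form. If a law $\hat\PP$ of $W^n$ has finite relative entropy $\mathrm H(\hat\PP\mid\PP)$, then under $\hat\PP$ the reactions have predictable intensities $nj_r$, and
\begin{equation}\label{eq:Girsanov}
 \frac1n\mathrm H(\hat\PP\mid\PP)=\hat\EE\,\mathcal C_n,\qquad
 \mathcal C_n:=\sum_{r\in\R}\int_0^Ts\big(j_r\mid k_r^n(X^n)/\e_r\big)\,dt .
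\end{equation}
Conversely, multiplying the intensities by bounded predictable factors defines such a law. We also use the entropy inequality: for every event $E$,
\begin{equation}\label{eq:entropy}
 -\hat\PP(E)\log\PP(E)\le\mathrm H(\hat\PP\mid\PP)+\log2 .
\end{equation}

\begin{lemma}\label{lem:noise}
Suppose that $n^{-1}\log\e\to0$, that $X^n$ stays in $\Lambda_K$ under $\hat\PP_n$, and that $\hat\EE_n\mathcal C_n$ is bounded. Then $M^n_r:=W^n_r-\int_0^\cdot j_r$ satisfies, in probability,
\begin{equation}\label{eq:noise}
 \sup_{|t-t'|\le\e_r}|M_r^n(t)-M_r^n(t')|\to0\qquad\text{for all }r\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\RR$ the process $\exp\big(n\xi M^n_r-n(e^\xi-1-\xi)\int_0^\cdot j_r\big)$ is a supermartingale. On $\{\mathcal C_n\le R\}$, the integral of $j_r$ over an interval of length $\e_r$ is at most $R+C$, by \eqref{eq:dual}. Taking $|\xi|$ small, we find that the probability that $\mathcal C_n\le R$ and $M^n_r$ oscillates by more than $\delta$ on such an interval is at most $2e^{-n/C(R,\delta)}$. Now cover $[0,T]$ by $e^{o(n)}$ intervals, and let $n\to\infty$ and then $R\to\infty$.
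\end{proof}

\section{Compactness}\label{sec:compact}

A \emph{sequence of bounded cost} consists of numbers $\e=\e(n)\to0$, continuous paths $c^n:[0,T]\to\Lambda_K$, fluxes $j^n\ge0$ and rates $\tilde k^n\ge0$, with the following properties:
\begin{itemize}
\item $c^n(t)=c^n(0)+\sum_r\gamma_r\big(\int_0^tj^n_r+M^n_r(t)\big)$, where $M^n(0)=0$ and $M^n$ satisfies \eqref{eq:noise};
\item $\sup_t|\tilde k^n(t)-k(c^n(t))|\to0$;
\item $\sum_r\int_0^Ts(j^n_r\mid\tilde k^n_r/\e_r)\,dt$ is bounded.
\end{itemize}
Paths with bounded $\J^\e$ are of this kind, with $M^n=0$. So are sample paths with bounded $\mathcal C_n$ that satisfy \eqref{eq:noise}, after linear interpolation between the jump times; this changes them by $O(1/n)$. We denote the fast part of the cost by
\[
 \mu^n(dt):=\sum_{r\in\Rf}s(j^n_r\mid\tilde k^n_r/\e)\,dt .
\]

\subsection{Behaviour on short time intervals}

\begin{lemma}\label{lem:short}
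Take a sequence of bounded cost and intervals $I_n=[t_n,t_n']$ with $|I_n|\to0$, $c^n(t_n)\to x$ and $c^n(t_n')\to x'$. Then $Qc^n\to q:=Qx$ uniformly on $I_n$, and:
\begin{itemize}
\item[\textup{(a)}] if $|I_n|/\e\to\infty$, the distance between $c^n(I_n)$ and the union of the closed orbits in $\Lambda_q$ tends to zero;
\item[\textup{(b)}] $\liminf_n\mu^n(I_n)\ge V(x,x')$;
\item[\textup{(c)}] if $\mu^n(I_n)\to0$, then $L_q(x')\le L_q(x)$, with strict inequality unless $x\sim x'$.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to subsequences freely. The slow fluxes are uniformly integrable, so their integrals over $I_n$ vanish in the limit. This gives the first claim. On subintervals of length $O(\e)$, use the time $\sigma=t/\e$ and the fluxes $f_r=\e j^n_r$, $r\in\Rf$. These fluxes are uniformly integrable and the noise is negligible by \eqref{eq:noise}. Hence the rescaled paths converge uniformly to a fast path in $\Lambda_q$, whose cost is at most the lower limit of the costs. A fast path of zero cost is a trajectory of $\phi$.

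(a) Cut $I_n$ into about $(|I_n|/\e)^{1/2}$ equal parts and choose the cheapest one. Its cost tends to zero and its rescaled length to infinity. If (a) failed, its limit would be a trajectory that never approaches the closed orbits, which is impossible.

(b) Take $\eta$ so small that the closed $\eta$-neighbourhoods of the $m$ closed orbits in $\Lambda_q$ are disjoint. Follow $c^n$ until it meets one of them, skip to its last visit to that neighbourhood within $I_n$, and repeat. This retains at most $m+1$ intervals, and by (a) each has length $O(\e)$. Their limits are fast paths that lead from $x$ to $x'$ with at most $m$ gaps. Both ends of a gap lie within $\eta$ of one closed orbit. By Lemma~\ref{lem:V} the gaps can be closed at a cost that vanishes with $\eta$.

(c) Now the retained pieces converge to trajectories, along which $L_q$ does not increase. The change of $L_q$ across the gaps vanishes with $\eta$. Thus $L_q(x')\le L_q(x)$.

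Suppose that $x\not\sim x'$. The Hausdorff limit of $c^n(I_n)$ is connected and contains $x$ and $x'$. Since the closed orbits are finitely many disjoint compact sets, it contains a non-periodic point $x''\neq x'$. Let $c^n(t_n'')\to x''$. Then $(t_n'-t_n'')/\e$ is bounded away from zero, and $c^n(t_n''+\e\sigma)\to\phi_\sigma(x'')$ for small $\sigma>0$. The weak inequality, applied twice, gives
$L_q(x)\ge L_q(x'')>L_q(\phi_\sigma(x''))\ge L_q(x')$.
\end{proof}

\subsection{Compactness of concentrations and slow fluxes}

\begin{proposition}\label{prop:compact}
Every sequence of bounded cost has a subsequence along which $c^n(0)\to\nu_{0-}$ and $c^n(T)\to\nu_{T+}$, the slow fluxes converge weakly in $L^1$ to some $j$, and $\mu^n\to\mu$ and $\delta_{c^n(t)}dt\to\nu_t\,dt$ narrowly. Here $\nu_t$ is a closed orbit in the class of $\nu_{0-}+\Gs\int_0^tj$, and $\nu$ has one-sided limits. Moreover:
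\begin{itemize}
\item[\textup{(a)}] there is a countable set $D$ such that $\mathsf d(c^n(t_n),\nu_t)\to0$ whenever $t_n\to t\notin D$;
\item[\textup{(b)}] $\mu(\{t\})\ge V(\nu_{t-},\nu_{t+})$ for all $t\in[0,T]$;
\item[\textup{(c)}] $\liminf_n\int_0^Ts(j_r^n\mid\tilde k_r^n)\,dt\ge\int_0^Ts(j_r\mid\av{k_r}{\nu_t})\,dt$ for $r\in\Rs$.
\end{itemize}
\end{proposition}

\begin{proof}
The compactness of the end points, the slow fluxes and $\mu^n$ is immediate. It implies that $Qc^n$ converges uniformly.

\emph{Step 1: counting oscillations.} Fix $\eta>0$. We claim that the number $N_n$ of times $t_1<t_2<\dots$ with $\mathsf d(c^n(t_i),c^n(t_{i+1}))\ge\eta$ is bounded. Suppose that $N_n\to\infty$. Partition $\Lambda_K$ into $m_n=o(N_n)$ sets whose diameters tend to zero, and group the times into consecutive blocks of $m_n+1$. The number of blocks tends to infinity, so we can choose one whose duration and $\mu^n$-mass tend to zero. It contains times $t_i<t_l$ at which $c^n$ lies in the same set of the partition.

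Along a subsequence, $c^n(t_i)$ and $c^n(t_l)$ tend to a point $x$, and $c^n(t_{i+1})$ tends to some $x'\not\sim x$. Lemma~\ref{lem:short}(c) gives $L_q(x)>L_q(x')>L_q(x)$, a contradiction.

\emph{Step 2: selection.} By Step 1, for each $m$ the path $c^n$ is within $1/m$, in the metric $\mathsf d$, of a step function with a bounded number of steps. Choose a subsequence along which, for every $m$, the step times and values converge. Let $D$ consist of $0$, $T$, all limiting step times and the atoms of $\mu$.

Locally uniformly outside a finite subset of $D$, the path $c^n$ is eventually within $2/m$ of a fixed step function. Hence, for $t_n\to t\notin D$, the points $c^n(t_n)$ converge in $\mathsf d$ to a limit $\nu_t$ that depends only on $t$. By Lemma~\ref{lem:short}(a) on $[t,t+\sqrt\e]$, this limit is a closed orbit. Outside $D$ the path $\nu$ is a uniform limit of step functions, so it has one-sided limits. On $D$ we let $\nu_t$ be one of these. This proves (a).

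\emph{Step 3: averaging.} Let $\psi$ be continuous, $R>0$ and $t\notin D$. Since $\mu(\{t\})=0$, the rescaled path on $[t,t+\e R]$ approaches a trajectory on $\nu_t$. The average of $\psi(c^n)$ over this window therefore differs from $\av\psi{\nu_t}$ by at most $C/R+o(1)$. These moving averages have the same weak limits as $\psi(c^n)$. Letting $R\to\infty$ we obtain $\psi(c^n)\rightharpoonup\av\psi{\nu_t}$. This proves the narrow convergence, and (c) follows by lower semicontinuity.

\emph{Step 4: jumps.} Choose $t_n\uparrow t$ and $t_n'\downarrow t$ outside $D$, so slowly that $c^n(t_n)\to\nu_{t-}$ and $c^n(t_n')\to\nu_{t+}$ in $\mathsf d$. If $t=0$ take $t_n=0$, and if $t=T$ take $t_n'=T$. Since $\mu(\{t\})\ge\limsup_n\mu^n([t_n,t_n'])$, Lemma~\ref{lem:short}(b) gives (b).
\end{proof}

\section{$\Gamma$-convergence}\label{sec:Gamma}

In this section we prove Theorem~\ref{th:Gamma}. The recovery sequence will be used again in Section~\ref{sec:lower}, as a path for the particle system to follow.

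\subsection{$\Gamma$-lower bound}

Proposition~\ref{prop:compact} gives the equicoercivity. If $z^\e\to z\in\Theta_\Omega$ with $\J^\e(z^\e)$ bounded, it also shows that $z$ is admissible. Since the mass of $\mu$ is at least the sum of its atoms, parts (b) and (c) give $\liminf\J^\e(z^\e)\ge\I_\infty(z)$.

\subsection{$\Gamma$-recovery sequence}

We call an admissible $z$ \emph{simple} if $y$ is positive, $j$ is bounded, and $[0,T]$ splits into finitely many intervals inside each of which $\nu_t=o(x(t))$ for a Lipschitz curve $x$ of periodic points. The existence of recovery sequences follows from the next two lemmas and a diagonal argument.

\begin{lemma}[Approximation by simple paths]\label{lem:simple}
If $\I_\infty(z)<\infty$, there are simple $z_m\to z$ such that $\limsup_m\I_\theta(z_m)\le\I_\theta(z)$ for all $\theta\in(0,\infty]$.
\end{lemma}

The path cannot just be mollified. Its orbits may exist only over a singular set of slow values, and irreversible slow reactions cannot correct an error afterwards. We therefore replace pieces of the path by arcs with the same end points.

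\begin{proof}
Let $K\subset\Omega$ be a finite union of closed cubes that contains the range of $q$. Let $\mathcal K$ be the cone generated by the vectors $Q\gamma_r$, $r\in\Rs$. Fix a finite family of linear forms on $\RR^d$ that contains the coordinates, the components of $Q$, and forms $\ell\circ Q$ such that the inequalities $\ell\ge0$ describe $\mathcal K$. An arc in $\Per_K$ is \emph{monotone} if each form in the family is monotone along it.

\emph{Step 1: bridges.} Let $I=(t_1,t_2)$, and let points $x_1$ on $\nu_{t_1+}$ and $x_2$ on $\nu_{t_2-}$ be joined by a monotone arc. Parametrise the arc over $I$ so that
\[
 \frac{|x(t)-x_1|_1}{|x_2-x_1|_1}+\frac{|Q(x(t)-x_1)|_1}{|Q(x_2-x_1)|_1}
\]
is affine in $t$, omitting terms with zero denominator. By monotonicity,
\[
 |\dot x|_1\le2|x_2-x_1|_1/|I|,\qquad |Q\dot x|_1\le2|q(t_2)-q(t_1)|_1/|I| .
\]
Since $q(t_2)-q(t_1)\in\mathcal K$, monotonicity also gives $Q\dot x\in\mathcal K$. Hence $Q\dot x=Q\Gs j'$ for a measurable $j'\ge0$ with $|j'|\le C|Q\dot x|$. By Jensen's inequality,
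\begin{equation}\label{eq:bridge}
 \int_Ih(j')\,dt\le C\int_Ih(j)\,dt .
\end{equation}
We call $(x,j')$ a bridge over $I$. Note that $h(j)$ is integrable.

Call an open interval \emph{good} if, for every $\eta>0$, the pair $(\nu,j)$ can be changed on a subset $E$ of it in such a way that:
\begin{itemize}
\item the new flux $j'$ satisfies $\int_Eh(j')\,dt<\eta$, so that also $|E|<\eta$;
\item the new path has finitely many pieces $o(x(t))$, with $x$ absolutely continuous in $\Per_K$ and $Q\dot x=Q\Gs j'$;
\item the limits at the two ends are unchanged, and each remaining jump is a jump of $\nu$ with the same one-sided limits.
\end{itemize}
Adjacent good intervals combine to a good interval. We show that $(0,T)$ is good.

\emph{Step 2: an interval is good if all its relatively compact subintervals are.} Let $t_1$ be its left end. Choose continuity times $t_m\downarrow t_1$ and points $x_m$ on $\nu_{t_m}$ that converge to a point $x$ on $\nu_{t_1+}$. By Lemma~\ref{lem:arcs}, $x$ and $x_m$ are joined by a monotone arc for large $m$. Insert the bridge over $(t_1,t_m)$; the right-hand side of \eqref{eq:bridge} tends to zero. The right end is treated in the same way.

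\emph{Step 3: induction over the bifurcation sets.} Let $K=B_0\supset B_1\supset\dots\supset B_p=\emptyset$ be the compact sets of Lemma~\ref{lem:sheets}. We prove by induction on $l$ that an interval is good if $q$ avoids $B_l$ on its closure. For $l=0$ there is no such interval.

Suppose the claim holds for $l$, and let $q$ avoid $B_{l+1}$ on a closed interval. By compactness it suffices to show that, for each $t$ in it, all sufficiently short intervals with end point $t$ are good. We consider $I=(t,t')$; the other side is symmetric. If $q(t)\notin B_l$ the induction hypothesis applies, so let $q(t)\in B_l\setminus B_{l+1}$.

Lemma~\ref{lem:sheets} gives Lipschitz maps that represent the closed orbits over $B_l$ near $q(t)$. Exactly one of them, say $g$, satisfies $o(g(q(t)))=\nu_{t+}$. Let $\mathcal T$ be the closed set of times in $\bar I$ at which $q\in B_l$. If $I$ is short, then by continuity every one-sided limit of $\nu$ taken within $I$ at a time in $\mathcal T$ equals $o(g(q))$.

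The components of $I\setminus\mathcal T$ are good, by the induction hypothesis and Step 2. Keep finitely many of them, including the one that ends at $t'$ if there is one, and modify the path on these as in the definition. On $\mathcal T$ put $x:=g(q)$. On each of the other components $(t_1,t_2)$, insert a bridge from $g(q(t_1))$ to $g(q(t_2))$, which exists by Lemma~\ref{lem:sheets}.

Let $\tilde\jmath$ equal $|j|$ on $\mathcal T$ and the mean of $|j|$ on each component. As $g$ is Lipschitz, the increments of $x$ between the kept components are bounded by those of $C\int\tilde\jmath\,dt$. So $x$ is absolutely continuous there. Since $Qx=q$ on $\mathcal T$, we have $Q\dot x=Q\Gs j$ almost everywhere on $\mathcal T$. No jump of the orbit has been created. By \eqref{eq:bridge}, the total contribution of the bridges is as small as we wish if enough components are kept. Thus $I$ is good.

\emph{Step 4: conclusion.} The case $l=p$ shows that $(0,T)$ is good. The modified paths converge to $z$ as $\eta\to0$. On $E$ the two integrands in \eqref{eq:I} are at most $Ch(j')$, and the sum over jumps has not increased.

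To obtain Lipschitz pieces and bounded fluxes, change time on each piece by $d\tilde t=\rho\,dt$. Here $\rho$ is the constant multiple of $\max\{1,(|\dot x|+|j'|)/R\}$ that preserves the length of the piece. As $R\to\infty$ we have $\rho\to1$ in $L^1$ and $\rho\ge1-o(1)$. Since $s(j'\mid\rho k)=s(j'\mid k)-j'\log\rho+(\rho-1)k$, the cost increases by at most $o(1)$. Finally, by Lemma~\ref{lem:V} we may move $y$ to a nearby positive point of its class.
\end{proof}

\begin{lemma}[Recovery of simple paths]\label{lem:recovery}
Let $z$ be simple and $\eta>0$. There are paths $(c^\e,j^\e)$ from $x_0$ to $y$, in a fixed compact subset of $(0,\infty)^d$, that converge to $z$ in $\Theta$ and satisfy $\limsup\J^\e(c^\e,j^\e)\le\I_\infty(z)+\eta$. Their slow fluxes are uniformly bounded. For $r\in\Rf$ the ratios
\[
 \zeta_r:=\e j^\e_r/k_r(c^\e)
\]
lie in $[1/C,C]$, and equal $1+O(\e)$ outside a bounded number of intervals of length $O(\e)$.
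\end{lemma}

\begin{proof}
Consider one piece, starting at time $t_0$. Beyond its end, extend $x$ by a constant and $j$ by zero. By \eqref{eq:span} we have $\dot x=\Gs j+\Gf f$ with bounded $f\ge0$. Define $t_{i+1}:=t_i+\e\tau$, where $\tau\in[\tau_0,2\tau_0]$ is a period of $x(t_i)$, until the piece is covered. On $I_i=[t_i,t_{i+1}]$ let $v(t):=\phi_{(t-t_i)/\e}(x(t_i))$, and put
\begin{gather*}
 j_r^\e:=\frac{k_r(v)}{\av{k_r}{o(x(t_i))}}\,\frac1{|I_i|}\int_{I_i}j_r\,dt\quad(r\in\Rs),\qquad
 j^\e_r:=\frac{k_r(v)}\e+f_r\quad(r\in\Rf),\\
 c^\e(t):=v(t)+x(t)-x(t_i)+\sum_{r\in\Rs}\gamma_r\int_{t_i}^t(j_r^\e-j_r) .
\end{gather*}
The slow fluxes $j^\e_r$ and $j_r$ have equal integrals over $I_i$, so $c^\e(t_{i+1})=x(t_{i+1})$. The continuity equation holds, and $c^\e=v+O(\e)$. Hence $\zeta_r=1+O(\e)$ and the fast cost of the piece is $O(\e)$. By homogeneity and Jensen's inequality, for $r\in\Rs$,
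\[
 \int_{I_i}s\big(j^\e_r\mid k_r(v)\big)\,dt\le\int_{I_i}s\big(j_r\mid\av{k_r}{o(x(t_i))}\big)\,dt .
\]
So the upper limit of the slow cost is at most the first term of \eqref{eq:I}. The occupation measure of $v$ on $I_i$ is $o(x(t_i))$, which gives the convergence in $\Theta$.

Join $x_0$, the successive pieces and $y$ by nearly optimal fast paths as in Lemma~\ref{lem:V}, run at speed $1/\e$ and with zero slow flux. This costs at most the second term of \eqref{eq:I} plus $\eta+O(\e)$. The total duration is $T+O(\e)$. A linear change of time restores the duration $T$. It multiplies all fluxes by $1+O(\e)$ and so preserves the stated properties.
\end{proof}

\section{The joint large-deviation principle}\label{sec:LDP}

The Hamiltonian and the covariance matrix of the fast reactions are
\[
 H(c,\xi):=\sum_{r\in\Rf}k_r(c)(e^{\gamma_r\cdot\xi}-1),\qquad a(c):=\sum_{r\in\Rf}k_r(c)\gamma_r\gamma_r\tp .
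\]
For positive $c$ the matrix $a(c)$ is positive definite on $S$.

\subsection{Upper bound}

On $\{Z^n\in\Theta_K\}$ the first and third components of $Z^n$ range over compact sets, and the slow firings are dominated by a Poisson process of rate $Cn$. Hence $Z^n$ is exponentially tight there \cite[Th.~4.1]{FK06}. Theorem~\ref{th:LDP}(i) therefore follows from the next proposition by a covering argument.

\begin{proposition}\label{prop:upper}
For $z\in\Theta_\Omega$, with $B(z,\delta)$ the ball in a metric for $\Theta$,
\[
 m:=\lim_{\delta\to0}\liminf_{n\to\infty}\Big(-\frac1n\log\PP\big(Z^n\in B(z,\delta)\big)\Big)\ge\I_\theta(z).
\]
\end{proposition}

The Lyapunov term will come from the correction of order $1/n$ to the Hamiltonian, evaluated on the following test functions.

\begin{lemma}\label{lem:test}
Let $o$ be a closed orbit over $\Omega$ and $\eta>0$. There are an open set $N\supset o$ in $\RR^d$ and $U\in C^3_c(\RR^d)$ such that $H(c,-\nabla U(c))\le0$ on $N$, and such that for every closed orbit $o'\subset N$,
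\[
 U=0\text{ and }\nabla U=0\text{ on }o',\qquad \av{\tfrac12\tr(a\nabla^2U)}{o'}\ge\lambda(o')-\eta .
\]
\end{lemma}

\begin{proof}
If $\lambda(o)=0$, take $U=0$ and use the continuity of $\lambda$. Otherwise let $x(\sigma)$ be the periodic solution and $A(\sigma):=Db(x(\sigma))$. Let $E(\sigma)\subset\RR^d$ be its centre-stable subspace, which belongs to the multipliers of modulus at most one.

Choose a smooth family of linear surjections $R(\sigma)$ with kernel $E(\sigma)$, periodic with twice the period. The linearised flow induces on their target space an equation with matrix $B(\sigma)$, where $R'+RA=BR$. All exponents of its propagator $\Psi$ are positive, and $\tr B$ has mean $\lambda(o)$. Since $Q$ is conserved, the unstable subspace lies in $S$, so $\tilde a:=RaR\tp$ is positive definite. Define
\[
 \Sigma(\sigma):=\int_\sigma^\infty\Psi(\sigma,\sigma')\,\tilde a(\sigma')\,\Psi(\sigma,\sigma')\tp\,d\sigma',\qquad P:=R\tp\Sigma^{-1}R .
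\]
The matrix $P$ does not depend on the choice of $R$, so it is a smooth function on $o$. From $\Sigma'=B\Sigma+\Sigma B\tp-\tilde a$ we obtain
\begin{equation}\label{eq:Ric0}
 P'+A\tp P+PA=PaP,\qquad \tr(aP)=2\tr B-(\log\det\Sigma)' .
\end{equation}
In particular $\frac12\tr(aP)$ has mean $\lambda(o)$.

By the centre-stable manifold theorem \cite{Kel67}, $o$ lies in a locally invariant $C^5$ manifold $\mathcal M$ whose tangent spaces along $o$ are the $E(\sigma)$. Let $\pi$ be the nearest-point projection onto $\mathcal M$. Extend $P$ smoothly, take $\beta\in(0,1)$, and put, near $o$,
\[
 U(c):=\tfrac\beta2\,(c-\pi(c))\tp P(c)\,(c-\pi(c)).
\]
Then $U$ and $\nabla U$ vanish on $\mathcal M$, and $\nabla^2U=\beta P$ on $o$. By invariance of $\mathcal M$, the function $b\cdot\nabla U=\frac d{d\sigma}U\circ\phi_\sigma|_{\sigma=0}$ and its gradient also vanish on $\mathcal M$. By \eqref{eq:Ric0} its Hessian on $o$ is $\beta PaP$. Therefore
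\[
 H(c,-\nabla U)=-b\cdot\nabla U+\tfrac12\nabla U\tp a\nabla U+O(|\nabla U|^3)
\]
vanishes with its gradient on $\mathcal M$ and has Hessian $-\beta(1-\beta)PaP$ on $o$. This Hessian is negative definite on the normal spaces of $\mathcal M$. Hence $H(c,-\nabla U)\le-\dist(c,\mathcal M)^2/C$ on a neighbourhood $N$ of $o$.

For a closed orbit $o'\subset N$ we have $\av{H(\cdot,-\nabla U)}{o'}\ge-\av{b\cdot\nabla U}{o'}=0$. So $o'\subset\mathcal M$. The final inequality of the lemma follows by continuity, on taking $\beta$ close to one and then shrinking $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assume $m<\infty$. Choose a subsequence and $\delta_n\to0$ such that the laws $\hat\PP_n:=\PP(\,\cdot\mid Z^n\in B(z,\delta_n))$ satisfy $\mathrm H(\hat\PP_n\mid\PP)\le n(m+o(1))$. By \eqref{eq:Girsanov}, $\hat\EE_n\mathcal C_n\le m+o(1)$.

\emph{Step 1: martingales.} For each $l\in\mathbb N$, fix countably many pairs $(U,N)$ from Lemma~\ref{lem:test} with $\eta=1/l$, such that every closed orbit over $\Omega$ is contained in one of the sets $N$. With $D_rU(c):=n(U(c+\gamma_r/n)-U(c))$, the process
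\[
 M^U(t):=U(X^n(t))-\sum_{r\in\R}\int_0^tj_r\,D_rU(X^n)\,dt'
\]
is a martingale under $\hat\PP_n$. Let $I$ be an interval with rational end points such that $\av{|\nabla U|}{\nu_t}=0$ for almost all $t\in I$. By Doob's inequality and \eqref{eq:dual},
\[
 n\e\,\hat\EE_n\big(\operatorname{osc}_IM^U\big)^2\le C\,\hat\EE_n\sum_r\int_I\e j_r|D_rU(X^n)|^2dt
 \le C\e\,\hat\EE_n\mathcal C_n+C\,\hat\EE_n\sum_r\int_I|D_rU(X^n)|^2dt .
\]
The right-hand side tends to zero because $Z^n\to z$. So if $\theta<\infty$, then in probability
\begin{equation}\label{eq:MU}
 n\e\operatorname{osc}_IM^U\to0\qquad\text{for each of these countably many pairs }(U,I).
\end{equation}

\emph{Step 2: choice of sample paths.} Fix $\eta'>0$. By Markov's inequality, $\hat\PP_n(\mathcal C_n\le m+\eta')$ is bounded away from zero. Using Lemma~\ref{lem:noise}, we can therefore pick one sample path for each large $n$ such that $Z^n\to z$, $\mathcal C_n\le m+\eta'$, \eqref{eq:noise} holds, and \eqref{eq:MU} holds if $\theta<\infty$. Proposition~\ref{prop:compact} applies to these paths. It shows that $z$ is admissible, and it accounts for the first two terms of \eqref{eq:I} by the slow cost and the atoms of $\mu$. It remains to show, for $\theta<\infty$, that
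\begin{equation}\label{eq:density}
 \theta\,\frac{d\mu}{dt}\ge\lambda(\nu_t)\qquad\text{for almost all }t,
\end{equation}
where $d\mu/dt$ is the density of the absolutely continuous part. Indeed, this gives $\I_\theta(z)\le m+\eta'$.

\emph{Step 3: proof of \eqref{eq:density}.} Fix $l$ and $t\notin D$, and choose $(U,N)$ from the $l$-th family with $\nu_t\subset N$. By Proposition~\ref{prop:compact}(a) there is a rational interval $I$ around $t$ on which $X^n$ stays in a compact subset of $N$ for all large $n$. The orbits $\nu_{t'}$, $t'\in I\setminus D$, then lie in $N$, so \eqref{eq:MU} applies to $(U,I)$. Taylor's formula and $k^n=k+O(1/n)$ give
\[
 \sum_{r\in\Rf}k_r^n\big(e^{-D_rU}-1\big)=H(c,-\nabla U)-\frac1{2n}\tr(a\nabla^2U)+O\Big(\frac{|\nabla U|}n+\frac1{n^2}\Big).
\]
Take $t_1<t_2$ in $I\setminus D$, and apply \eqref{eq:dual} with $\xi=-D_rU$ to the fast reactions. Since $H(c,-\nabla U)\le0$ on $N$,
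\begin{multline*}
 n\e\,\mu^n([t_1,t_2])\ge\int_{t_1}^{t_2}\Big(\tfrac12\tr(a\nabla^2U)-C|\nabla U|-\frac Cn\Big)(X^n)\,dt'\\
 +n\e\Big(\big[M^U-U(X^n)\big]_{t_1}^{t_2}+\sum_{r\in\Rs}\int_{t_1}^{t_2}j_r\,D_rU(X^n)\,dt'\Big).
\end{multline*}
Both $U(X^n)$ and $\nabla U(X^n)$ tend to zero on $I\setminus D$, and the slow fluxes are uniformly integrable. Together with \eqref{eq:MU} this shows that the second line tends to zero. Hence
\[
 \theta\,\mu([t_1,t_2])\ge\int_{t_1}^{t_2}\big(\lambda(\nu_{t'})-1/l\big)\,dt' .
\]
Lebesgue's differentiation theorem and $l\to\infty$ give \eqref{eq:density}.
\end{proof}

\subsection{Lower bound for $\theta>0$}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{th:LDP}(ii)]
By Lemma~\ref{lem:simple} it suffices to consider a neighbourhood of a simple $z$. Fix $\eta>0$ and let $(c,j)=(c^\e,j^\e)$ and $\zeta$ be given by Lemma~\ref{lem:recovery}. We keep the process close to $c$ by a linear feedback. Note that $1/\e\le Cn$.

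\emph{Step 1: the feedback matrix.} Consider the operators on $S$
\[
 A^\e(t):=\sum_{r\in\Rf}\zeta_r\gamma_r\nabla k_r(c)\tp,\qquad a^\e(t):=\sum_{r\in\Rf}\zeta_rk_r(c)\gamma_r\gamma_r\tp .
\]
They are bounded, and $a^\e$ is uniformly positive definite. For $\beta\in(0,1]$ let $P$ solve
\begin{equation}\label{eq:Ric}
 -\e\dot P=(A^\e)\tp P+PA^\e-Pa^\e P+\beta\,\mathrm{Id},\qquad P(T)=\mathrm{Id}.
\end{equation}
Small multiples of the identity are subsolutions and large ones are supersolutions. By the comparison principle for Riccati equations \cite{Rei72}, $p_\beta\mathrm{Id}\le P\le\bar p\,\mathrm{Id}$, where $p_\beta>0$ is independent of $\e$, and $\bar p$ is independent of $\e$ and $\beta$. We claim that
\begin{equation}\label{eq:trace}
 \limsup_{\beta\to0}\limsup_{\e\to0}\int_0^T\tfrac12\tr(a^\e P)\,dt\le\int_0^T\lambda(\nu_t)\,dt .
\end{equation}

For $R>0$, solve the same equation in fast time on $[0,R]$, with coefficients $Db$ and $a$ along $\phi_\sigma(x)$ and terminal value $\bar p\,\mathrm{Id}$. Call the solution $\tilde P$, and let $g_{\beta,R}(x)$ be the mean of $\frac12\tr(a\tilde P)$. This is continuous in $x$ and in $\beta\in[0,1]$. For periodic $x$ in a compact set it is bounded uniformly in $R$.

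Suppose that the window $[t,t+\e R]$ avoids the exceptional intervals of Lemma~\ref{lem:recovery}. By comparison and continuous dependence, the mean of $\frac12\tr(a^\e P)$ over it is at most $g_{\beta,R}(c(t))+o(1)$. Integrating over $t$, we find that the left-hand side of \eqref{eq:trace} is at most $\int_0^T\av{g_{0,R}}{\nu_t}\,dt$.

For $\beta=0$ the inverse $\Sigma=\tilde P^{-1}$ solves $\Sigma'=Db\,\Sigma+\Sigma\,Db\tp-a$. Let $\Phi$ be the propagator of $Db$ on $S$. Integrating $\tr(a\tilde P)=2\tr Db-(\log\det\Sigma)'$ and solving for $\Sigma$ gives
\[
 g_{0,R}(x)=\frac1{2R}\log\det\Big(\mathrm{Id}+\bar p\int_0^R\Phi(R,\sigma)\,a\,\Phi(R,\sigma)\tp\,d\sigma\Big).
\]
For periodic $x$, Floquet's theorem gives $\Phi(R,\sigma)=F(R)e^{B(R-\sigma)}F(\sigma)^{-1}$, with $F^{\pm1}$ bounded and $B$ in complex Jordan form. The determinant is then at most $C\det(\mathrm{Id}+\int_0^Re^{B\sigma}e^{B^*\sigma}d\sigma)$. By Hadamard's inequality this is at most a polynomial in $R$ times $e^{2R\lambda(o(x))}$. So $\limsup_{R\to\infty}g_{0,R}(x)\le\lambda(o(x))$, and \eqref{eq:trace} follows by Fatou's lemma.

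\emph{Step 2: the controlled process.} Fix $\beta$; constants may now depend on it. Put
\[
 \delta_r:=W^n_r-\int_0^\cdot j_r\quad(r\in\Rs),\qquad
 e:=\sum_{r\in\Rf}\gamma_r\Big(W^n_r-\int_0^\cdot j_r\Big)\in S .
\]
Then $X^n-c=e+O(|\delta|+1/n)$. Let $\varrho$ be the first time at which $|\delta|\ge n^{-1/3}$ or $|e|\ge n^{-1/20}$. Up to time $\varrho$, give the reactions the intensities
\[
 nj_r\,(1-n^{1/4}\delta_r)\quad(r\in\Rs),\qquad
 \frac n\e\,\zeta_rk_r(X^n)\,(1-\gamma_r\cdot Pe)\quad(r\in\Rf),
\]
and afterwards the original ones. Call this law $\hat\PP$.

Before $\varrho$, the drift of $\delta_r^2$ is at most $j_r(-2n^{1/4}\delta_r^2+2/n)$, and $j_r$ is deterministic and bounded. Gronwall's lemma and optional stopping give
\begin{equation}\label{eq:delta}
 \hat\EE\big[|\delta(t)|^2;\,t<\varrho\big]\le Cn^{-5/4},\qquad \hat\EE|\delta(T\wedge\varrho)|^2\le C/n .
\end{equation}
Write $\mathcal L$ for $\e$ times the drift before $\varrho$. Then $\mathcal Le=(A^\e-a^\e P)e+O(|e|^2+|\delta|+1/n)$. For $Y:=e\tp Pe$ and large $n$, equation \eqref{eq:Ric} and Young's inequality yield
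\begin{equation}\label{eq:Y}
 \mathcal LY\le-e\tp Pa^\e Pe-\frac\beta2|e|^2+\frac{\tr(a^\e P)+o(1)}n+C|\delta|^2 .
\end{equation}
In particular $\mathcal LY\le-Y/C+Cn^{-2/3}$. Hence
\[
 \mathcal L(Y^2)\le2Y\mathcal LY+C(Y/n+n^{-3})\le Cn^{-4/3},
\]
and so $\hat\EE|e(T\wedge\varrho)|^4\le Cn^{-4/3}/\e\le Cn^{-1/3}$. With \eqref{eq:delta} and Markov's inequality we conclude that $\hat\PP(\varrho\le T)\to0$. Thus $Z^n\to z$ in $\hat\PP$-probability. Integrating \eqref{eq:Y} and using \eqref{eq:delta}, we also get
\begin{equation}\label{eq:effort}
 \frac1\e\,\hat\EE\int_0^{T\wedge\varrho}e\tp Pa^\e Pe\,dt\le\frac1{n\e}\Big(\int_0^T\tr(a^\e P)\,dt+o(1)\Big).
\end{equation}

\emph{Step 3: the entropy.} Only times before $\varrho$ contribute to \eqref{eq:Girsanov}. For slow reactions the integrand is $s(j_r\mid k_r(c))+o(1)$, uniformly. For fast reactions the ratio of the new to the old intensity is $\zeta_r(1+u_r)$, where $u_r=-\gamma_r\cdot Pe+O(1/n)=o(1)$. We use the identity
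\[
 s\big(\zeta(1+u)\mid1\big)=s(\zeta\mid1)+\zeta u\log\zeta+\zeta\,s(1+u\mid1),
\]
multiplied by $k_r^n(X^n)/\e=(1+o(1))k_r(c)/\e$. The first term contributes at most the fast part of $\J^\e(c,j)$ plus $o(1)$. The second contributes $o(1)$, because $\e^{-1}\int_0^T|\log\zeta_r|\,dt$ is bounded. The third, summed over $r$, is at most
$\e^{-1}\big((\tfrac12+o(1))\,e\tp Pa^\e Pe+o(1/n)\big)$. By \eqref{eq:effort},
\[
 \frac1n\mathrm H(\hat\PP\mid\PP)\le\J^\e(c,j)+\frac1{n\e}\int_0^T\tfrac12\tr(a^\e P)\,dt+o(1).
\]
Now apply \eqref{eq:entropy}, and let $n\to\infty$, $\beta\to0$ and $\eta\to0$ in this order. By \eqref{eq:trace} the resulting bound is $\I_\theta(z)$.
\end{proof}

\subsection{Lower bound for $\theta=0$}

Here a permanent feedback would be too expensive, but along stable orbits none is needed.

\begin{proof}[Proof of Theorem~\ref{th:LDP}(iii)]
We use two facts about a linearly stable orbit $o$. First, the closed orbits near $o$ form one smooth family, indexed by $q$. Secondly, $V(o,x)>0$ for $x\notin o$. Otherwise, Lemma~\ref{lem:short}(c), applied to minimising paths up to their exit from a small neighbourhood of $o$, would give a point $x'$ in the basin of $o$ with $L_q(x')<L_q(o)$. This is impossible, since $L_q$ decreases along the trajectory of $x'$.

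Let $z$ have finite cost and linearly stable orbits. By the first fact it has finitely many jumps, and it persists under small changes of $j$ in $L^1$. The jump costs are upper semicontinuous under such changes, because the positive paths of Lemma~\ref{lem:V} can be translated. After moving $y$ slightly and truncating $j$, we may thus assume that $y$ is positive and that the ratios $\zeta_r:=j_r/\av{k_r}{\nu_t}$, $r\in\Rs$, are bounded.

Let $[t_0,t_1]$ be an interval between consecutive jumps, and suppose that $X^n(t_0)$ converges to a point $x$ of $\nu_{t_0-}$. Take a fast path $(u,f)$ from $x$ to $\nu_{t_0+}$ as in Lemma~\ref{lem:V}, optimal up to $\eta$ and of duration $R$. Multiply the fast intensities by $f_r/k_r(u)$ during the first $\e R$ units of time. Multiply the slow ones by $\zeta_r$, and switch them off if $QX^n$ leaves a small compact neighbourhood of the range of $q$. By the law of large numbers \cite{Kur70}, the process first follows $u$.

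Afterwards its fast cost is zero. By Lemma~\ref{lem:noise} and Proposition~\ref{prop:compact}, any limit path $(\tilde\nu,\tilde\jmath)$ has only jumps with $V=0$, and satisfies $\tilde\jmath_r=\zeta_r\av{k_r}{\tilde\nu_t}$ until the switch-off. By the two facts above it cannot leave the stable family, on which the slow variable solves an equation with Lipschitz right-hand side. So it coincides with $(\nu,j)$, the switch-off does not occur, and $X^n(t_1)$ approaches $\nu_{t_1-}$, all in probability. By \eqref{eq:Girsanov}, the entropy divided by $n$ is at most
\[
 V(\nu_{t_0-},\nu_{t_0+})+\eta+\sum_{r\in\Rs}\int_{t_0}^{t_1}s\big(j_r\mid\av{k_r}{\nu_t}\big)\,dt+o(1).
\]

Inequality \eqref{eq:entropy} now gives the lower bound on this interval, also for neighbourhoods that shrink slowly enough. By compactness of $\nu_{t_0-}$, the bound is uniform over starting points at distance $o(1)$ from it. Hence the intervals can be concatenated by the Markov property. The final jump is made in the same way during $[T-\e R,T]$. For large $R$, the point $y$ can be reached from every point of $\nu_{T-}$ in time exactly $R$ at cost $V(\nu_{T-},y)+\eta$ or less, because the phase on the orbit can be adjusted at cost $O(1/R)$.

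Finally, $\I_0(z)<\infty$ forces $\lambda(\nu_t)=0$ almost everywhere, and by continuity $\lambda$ vanishes at all one-sided limits. A hyperbolic orbit with $\lambda=0$ is linearly stable. This proves the last sentence of (iii).
\end{proof}

\section{Implications for the order of limits and the effective dynamics}\label{sec:impl}

\subsection{When the limits commute}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The first claim combines the two theorems. For the second, let $z$ have $w=0$, let $\nu_t\equiv o$ be an orbit in the class of $x_0$ with $\lambda(o)>0$, and let $y\in o$. Then $\I_\infty(z)$ is finite by Lemma~\ref{lem:V}, and $\I_\theta(z)=\I_\infty(z)+T\lambda(o)/\theta$. By Proposition~\ref{prop:upper}, the lower bound with $\I_\infty$ fails for small balls around $z$.
\end{proof}

The opposite case includes complex-balanced fast networks that satisfy (A1) and have no boundary equilibria over $\Omega$. Each class then has a single closed orbit, a linearly stable equilibrium, and the relative entropy serves as $L_q$ \cite{Fei19}. Thus $\I_\theta$ does not depend on $\theta$, and the $\Gamma$-limit is the rate functional on $\Theta_\Omega$ in all regimes of Theorem~\ref{th:LDP}.

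\subsection{The effective dynamics}

The zeros of $\I_\infty$ are the admissible paths with $j_r=\av{k_r}{\nu_t}$ whose jumps are all free. They solve
\[
 \dot q=\sum_{r\in\Rs}Q\gamma_r\av{k_r}{\nu_t},\qquad V(\nu_{t-},\nu_{t+})=0\quad\text{for all }t.
\]
They include canards, that is, paths that follow a repelling branch for a positive time. If $n\e\to\infty$, every neighbourhood of a canard has probability $e^{-o(n)}$. If $n\e\to\theta\in(0,\infty)$, its probability decays exponentially, at a rate that tends to $\theta^{-1}\int_0^T\lambda(\nu_t)\,dt$ as the neighbourhood shrinks.

\subsection{An explicit example}\label{sec:example}

Let $0<\kappa<\frac14$ and consider
\[
 \text{fast:}\quad A+2B\xrightarrow{1}3B,\quad 2A+B\xrightarrow{1}3A,\quad A\underset{\kappa}{\overset{\kappa}{\rightleftharpoons}}B,
 \qquad\text{slow:}\quad A+B\xrightarrow{1}A+B+Y,
\]
with initial concentrations $(c_A,c_B,c_Y)=(\frac12,\frac12,1)$. The fast equation is $c_B'=(c_B-c_A)(c_Ac_B-\kappa)$ on $c_A+c_B=1$. It has three equilibria, all hyperbolic. At the two stable ones the slow rate $c_Ac_B$ equals $\kappa$. At the unstable one it equals $\frac14$, and $\lambda=2(\frac14-\kappa)$.

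Let $v$ be the yield $w(T)$ of the slow reaction. If a path spends a total time $t$ at the unstable equilibrium, its integrated slow rate is $m=\kappa T+(\frac14-\kappa)t$. By Jensen's inequality its slow cost is at least $s(v\mid m)$. Equality is attained, without any jump cost, by a path that spends this time at the beginning. The yield has Poisson tails, so Theorem~\ref{th:LDP} and the contraction principle apply for every $\theta\in[0,\infty]$. The yield therefore satisfies a large-deviation principle with rate
\[
 i_\theta(v)=\min_{\kappa T\le m\le T/4}\Big\{s(v\mid m)+\frac2\theta\,(m-\kappa T)\Big\}.
\]
The iterated limit $i_\infty$ vanishes on the whole interval $[\kappa T,T/4]$, while $i_0(v)=s(v\mid\kappa T)$ is strictly convex. For $0<\theta<\infty$, the function $i_\theta$ has the single zero $\kappa T$ and an affine piece of slope $\log(1+2/\theta)$.

\appendix
\section{Monotone arcs in the set of periodic points}

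Let $K\subset\Omega$ be a finite union of closed cubes. The flow is real analytic near $[0,2\tau_0]\times\Lambda_K$. Hence the compact set
\[
 \Per_K=\{x\in\Lambda_K:\phi_\tau(x)=x\text{ for some }\tau\in[\tau_0,2\tau_0]\}
\]
and the relation $\sim$ are \emph{definable} in the o-minimal structure of globally subanalytic sets. We use the following facts \cite{DM96}.
\begin{itemize}
\item Sets described by first-order formulas in definable sets are definable. In a definable family of finite sets, the cardinalities are bounded.
\item Curve selection: a point in the closure of a definable set is the end point of a continuous definable curve that otherwise lies in the set.
\item A continuous definable function on $[0,1]$ is constant or strictly monotone near $0$.
\item A definable set has a finite partition into definable $C^1$ submanifolds, called cells, compatible with finitely many given definable sets, on which finitely many given definable maps are $C^1$.
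\item For a nonempty definable set $E$, the set $\bar E\setminus E$ has smaller dimension than $E$.
\end{itemize}
Monotone arcs refer to a fixed finite family of linear forms that contains the coordinates.

\begin{lemma}\label{lem:arcs}
There is a definable function $\rho:\Per_K\to(0,1]$ such that any $x,x'\in\Per_K$ with $|x-x'|_1<\rho(x)$ are joined by a monotone arc in $\Per_K$.
\end{lemma}

\begin{proof}
Let $[x,x']$ be the set of points of $\Per_K$ at which each form lies between its values at $x$ and $x'$. Let $Y_x$ be the definable set of those $x'\ne x$ that are isolated in $[x,x']$.

The point $x$ is not in the closure of $Y_x$. Otherwise there is a definable curve $u$ with $u(0)=x$ and $u(\sigma)\in Y_x$ for $\sigma>0$. On some interval $[0,\sigma_0]$ each form is constant or strictly monotone along $u$, and not all are constant. Then $u([0,\sigma_0])\subset[x,u(\sigma_0)]$, and $u(\sigma_0)$ is not isolated in this set, a contradiction. So $\rho(x):=\min\{1,\dist_1(x,Y_x)\}$ is positive.

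Let $|x-x'|_1<\rho(x)$. Change the signs of the forms so that none is larger at $x$ than at $x'$. Consider the arcs in $[x,x']$ that start at $x'$ and along which no form increases. Their length is at most $|x-x'|_1$, so their end points form a compact set by the Arzel\`a--Ascoli theorem. Let $x''$ be an end point closest to $x$, and suppose that $x''\ne x$. Since $x''\notin Y_x$, curve selection gives a definable curve from $x''$ into $[x,x'']\setminus\{x''\}$. On an initial piece of it each form is monotone, hence non-increasing. Appending this piece brings us closer to $x$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sheets}
There are compact sets $K=B_0\supset B_1\supset\dots\supset B_p=\emptyset$ with the following property. Each point of $B_l\setminus B_{l+1}$ has a neighbourhood $N$ in $B_l$ and finitely many Lipschitz maps $g_i:N\to\Per_K$ such that:
\begin{itemize}
\item for $q\in N$, the orbits $o(g_i(q))$ are distinct and are exactly the closed orbits in $\Lambda_q$;
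\item for each $i$, any two points of $g_i(N)$ are joined by a monotone arc in $\Per_K$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent each closed orbit by its lexicographically smallest point, and list the representatives in $\Lambda_q$ in lexicographic order as $g_1(q),g_2(q),\dots$. By (A2) and uniform finiteness, this gives finitely many definable maps on subsets of $K$.

Given a nonempty compact definable $B_l$, partition it into cells such that on each cell, for each $i$, either $g_i$ is undefined or both $g_i$ and $\rho\circ g_i$ are $C^1$. Let $B_{l+1}$ be the closure of the union of the sets $\bar E\setminus E$ over all cells $E$. Its dimension is smaller than that of $B_l$, so the construction terminates.

A point of $B_l\setminus B_{l+1}$ has a neighbourhood in $B_l$ that lies in a single cell. On a smaller neighbourhood $N$, each $g_i$ defined there is Lipschitz and satisfies $\operatorname{diam}_1g_i(N)<\inf_N\rho\circ g_i$. Lemma~\ref{lem:arcs} then provides the arcs.
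\end{proof}

\end{document}
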